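# Covering numbers of alternative algebras, with or without identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the σ-elementary alternative algebras over an arbitrary commutative ring, with or without identity, and compute their covering numbers. This extends the theorem of Swartz and Werner on associative rings with identity and supplies an infinite family missing from their list. The octonions over $\mathbb F_q$ have covering number $q^2+q+1$. We also count the covering numbers up to $x$ with error $O(x^{1/3})$.

## 1. Introduction

Fix a commutative associative ring $k$ with identity. An *algebra* means an alternative $k$-algebra, not necessarily with identity. Thus the associator $(x,y,z)=(xy)z-x(yz)$ is alternating. Every associative ring is an algebra over $k=\mathbb Z$.

The *covering number* $\sigma(R)$ is the least number of proper subalgebras with union $R$, or $\infty$ if there is no finite cover. Clearly $\sigma(R)\le\sigma(R/I)$ for every ideal $I$. Call $R$ *σ-elementary* if $\sigma(R)$ is finite and this inequality is strict for all $I\neq0$. For algebras with identity, define $\sigma_u$ and *$\sigma_u$-elementary* in the same way, using only subalgebras containing $1$.

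### Previous results

The following results concern associative rings.

- Lucchini and Maróti [LM] classified the rings with covering number 3 and computed $\sigma(M_n(\mathbb F_q))$; see also Crestani [Cr].
- Cohen [Co] classified the rings with identity that have covering number 4.
- Building on [W, PW, SW1, SW2], Swartz and Werner [SW3, Theorems 1.3 and 1.6] gave lists of the σ-elementary rings with identity and of the $\sigma_u$-elementary rings. They deduced that no associative ring has covering number 13. They also bounded the number of covering numbers up to $x$ between $x/\log_2x$ and $144x/\log_2x$.
- For rings without identity, [SW3] determines the possible values of σ but does not list the σ-elementary rings. Chen, Swartz and Werner [CSW] later solved the analogous problem for covers by ideals.

### Notation

Let $F$ be a finite field that is a quotient of $k$. Let $K,L$ be finite extensions of $F$ in a fixed algebraic closure. Put
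$$r=|F|,\qquad q=|K|,\qquad e=[K:F],\qquad d=[KL:K].$$
Let $N=N(K)$ be the number of monic irreducible polynomials of degree $e$ over $F$. Write $\omega(m)$ for the number of prime divisors of $m$, and $\binom nj_q$ for the Gaussian binomial coefficient. For $n\ge2$, let $a$ be the least prime divisor of $n$. Define
$$\gamma(K)=(N+1)\omega(e)+e\binom{N+1}2,\qquad \alpha(n,d,q)=q^{nd}+\binom nd_q+\omega(d),$$
$$\mu(n,q)=\frac1a\prod_{\substack{1\le j<n\\ a\nmid j}}(q^n-q^j)+\sum_{\substack{1\le j\le n/2\\ a\nmid j}}\binom nj_q .$$

Let $\mathbb O(K)$ be the split octonion algebra over $K$. For $\theta\in\operatorname{Gal}(K/F)$, put
$$D(K,\theta)=\left\{\begin{pmatrix}s&v\\0&\theta(s)\end{pmatrix}:s,v\in K\right\}.$$
Finally, put
$$A(n,K,L)=\begin{pmatrix}M_n(K)&(KL)^n\\0&L\end{pmatrix},\qquad B(n,K)=\begin{pmatrix}M_n(K)&K^n\\0&0\end{pmatrix}.$$

### Main results

**Theorem A.** *An algebra with identity is $\sigma_u$-elementary if and only if it or its opposite is isomorphic to an algebra in the following table, for some $F,K,L$.*

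| | Algebra | Conditions | $\sigma_u$ |
|---|---|---|---|
| (a) | $K^{N+1}$ | | $\gamma(K)$ |
| (b) | $K[x,y]/(x,y)^2$ | | $q+1$ |
| (c) | $D(K,\theta)$ | $\theta\ne1$ | $q+1$ |
| (d) | $A(1,K,L)$ | not both $r=2$ and $K=L=\mathbb F_4$ | $q^d+1$ |
| (e) | $A(n,K,L)$ | $n\ge3$, $d<n-n/a$, $(n,q)\ne(3,2)$ | $\alpha(n,d,q)$ |
| (f) | $M_n(K)$ | $n\ge2$ | $\mu(n,q)$ |
| (g) | $\mathbb O(K)$ | | $q^2+q+1$ |

**Theorem B.** *An algebra is σ-elementary if and only if it or its opposite is isomorphic to one of the following.*

1. *An algebra in the table, other than $F^{r+1}$ and, when $r=2$, $A(1,F,F)$. Here $\sigma=\sigma_u$.*
2. *The algebra $F^r$, with $\sigma=\binom{r+1}2$.*
3. *A two-dimensional $F$-space with zero multiplication, with $\sigma=r+1$.*
4. *The algebra $B(n,K)$, where $n\ge1$, $n\ne2$ and $(n,q)\ne(3,2)$, with $\sigma=(q^{n+1}-1)/(q-1)$.*

*For every algebra $R$, the number $\sigma(R)$ is the least covering number of a quotient of $R$ of this kind, or $\infty$ if there is none.*

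The corollaries concern rings, that is, $k=\mathbb Z$.

**Corollary C.** *There are exactly seven σ-elementary alternative rings with covering number 4:*
$$\mathbb F_4\times\mathbb F_4,\quad M_2(\mathbb F_2),\quad \mathbb F_3[x,y]/(x,y)^2,\quad A(1,\mathbb F_3,\mathbb F_3),\quad B(1,\mathbb F_3),\quad B(1,\mathbb F_3)^{\rm op},$$
*and $(\mathbb Z/3)^2$ with zero multiplication. There is exactly one with covering number 13, namely $\mathbb O(\mathbb F_3)$.*

**Corollary D.** *Let $E_{\rm ass}(x)$ and $E_{\rm alt}(x)$ count the integers up to $x$ that are covering numbers of associative and of alternative rings, respectively. With $\pi$ the prime counting function,*
$$E_{\rm ass}(x)=\pi(x)+\pi(\sqrt x)+2\pi(\sqrt{2x})+O(x^{1/3}),$$
$$E_{\rm alt}(x)=E_{\rm ass}(x)+\pi(\sqrt x)+O(x^{1/3}).$$

### What is new

Theorem B extends [SW3, Theorem 1.3] in three ways: it needs no identity, it weakens associativity to alternativity, and it allows any base ring. Corollary D replaces an order of magnitude by an asymptotic formula. It also shows that alternative rings have infinitely many covering numbers that associative rings do not.

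Theorem B also corrects the case of associative rings with identity. The rings (c) are noncommutative and local, and no such ring occurs in [SW3, Theorem 1.3] (I refer to the arXiv version). The proof there identifies $\mathbb F_{q_1}\otimes_{\mathbb F_p}\mathbb F_{q_2}$ with the compositum, which loses the twisted bimodules. The set of covering numbers found there is unaffected. Cohen [Co] had computed the instance $\sigma(D(\mathbb F_9,\theta))=10$. The proof below does not use the classification in [SW3].

For $k=\mathbb Z$, the values in (a) and (b) are from [W], those in (d) and (e) from [SW2], and that in (f) from [LM, Cr]. The rings $B(n,K)$ appear in [CSW] in connection with covers by left ideals.

### Standard facts

We use the following results from [S, Chapter III]. They hold in every characteristic.

- **Artin's theorem.** Any two elements generate an associative subalgebra.
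- **Structure theory.** A finite algebra over $F$ has a largest nilpotent ideal $J$. Its quotient by $J$ is a product of simple algebras $M_n(K)$, with $n\ge1$, and $\mathbb O(K)$.
- **Peirce decomposition.** Orthogonal idempotents $\varepsilon_i$ with sum $1$ give $R=\bigoplus R_{ij}$, where $R_{ij}=\varepsilon_iR\varepsilon_j$. Every ideal decomposes accordingly. We have $R_{ij}R_{jl}\subseteq R_{il}$. Moreover, $R_{ij}R_{lm}=0$ if $j\neq l$ and $(i,j)\ne(l,m)$.

## 2. Reductions

Everything in this section holds for both σ and $\sigma_u$, with the corresponding meanings of "subalgebra" and "elementary". For a finite algebra, a *minimal cover* means a cover of least size consisting of maximal subalgebras.

The first lemma extends a result of Lewin [Le] on associative rings.

**Lemma 2.1.** *A subalgebra $B$ of finite additive index in $R$ contains an ideal of $R$ of finite index.*

*Proof.* Write $\lambda_x,\rho_x$ for left and right multiplication by $x$. Alternativity gives
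$$\lambda_x^2=\lambda_{x^2},\qquad \rho_x^2=\rho_{x^2},\qquad \lambda_x\rho_y=\rho_y\lambda_x+\rho_y\rho_x-\rho_{xy}.$$
Consider words in these operators. Modulo shorter words, the λ's anticommute and square to zero, as do the ρ's, and
$$\lambda_x\rho_y\equiv\rho_y\lambda_x+\rho_y\rho_x,\qquad \rho_x\lambda_y\equiv\lambda_y\rho_x+\rho_y\rho_x. \tag{1}$$

Let $X$ be a finite set of coset representatives for $B$. Every word is a sum of words with subscripts in $B\cup X$. The congruences let us move all subscripts from $B$ to the left.

In the remaining part of the word, use the first congruence in (1) to move the ρ's to the left of the λ's. This terminates, since each step removes either a λ or an inversion. If that part has length greater than $2|X|$, an operator repeats and the word is congruent to zero.

By induction on length, every word is an integer combination of products $uw$ of possibly empty words, where $u$ has subscripts in $B$, and $w$ has subscripts in $X$ and length at most $2|X|$. There are finitely many such $w$, so $\bigcap_w w^{-1}(B)$ has finite index. Every word maps this subgroup into $B$. Hence the ideal it generates lies in $B$. ∎

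The next two lemmas adapt arguments from [W, SW1, Co]. A *complement* to an ideal $I$ is a subalgebra $M$ with $R=M\oplus I$.

**Lemma 2.2.** *Let $R$ be finite and elementary, with minimal cover $\mathcal C$, and let $I\neq0$ be an ideal.*

1. *Some coset of $I$ misses every member of $\mathcal C$ containing $I$. In particular, some maximal subalgebra does not contain $I$.*
2. *Every maximal subalgebra complementing $I$ belongs to $\mathcal C$.*
3. *Suppose $I$ is a minimal ideal and $I^2=0$. The maximal subalgebras not containing $I$ are exactly its complements. There are at least $|I|$ of them, and $|\mathcal C|>|I|$.*

*Proof.* (1) Otherwise $R/I$ has a cover of size at most $|\mathcal C|$.

(2) If such an $M$ is not in $\mathcal C$, the subalgebras $M\cap C$, for $C\in\mathcal C$, are proper in $M$. They cover $M\cong R/I$, a contradiction.

(3) If $M+I=R$, then $M\cap I$ is an ideal of $R$, so it is $0$ or $I$. This proves the first assertion. A complement meets each coset of $I$ exactly once, so at least $|I|$ complements are needed to cover the coset in (1). No complement contains a nonzero element of $I$, so $\mathcal C$ has a further member. ∎

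**Lemma 2.3.** *Let $R=R_1\times R_2$ be finite.*

1. *If every maximal subalgebra contains a factor, the covering number of $R$ is the minimum of those of $R_1$ and $R_2$.*
2. *This hypothesis holds if $R_1$ and $R_2$ have no common nonzero quotient.*
3. *If $R_2$ is simple, the maximal subalgebras containing neither factor are exactly the graphs of surjective homomorphisms $R_1\to R_2$.*

*Proof.* (1) In a cover by maximal subalgebras, the members containing $R_2$ give proper subalgebras of $R_1$, and the others give proper subalgebras of $R_2$. If the former miss $x_1$ and the latter miss $x_2$, then $(x_1,x_2)$ is not covered.

(2), (3) A maximal subalgebra $M$ containing neither factor projects onto both. Thus $M\cap R_i$ is a proper ideal of $R_i$, and $M$ defines an isomorphism $R_1/(M\cap R_1)\cong R_2/(M\cap R_2)$. If $R_2$ is simple, then $M\cap R_2=0$ and $M$ is a graph. Conversely, a subalgebra properly containing such a graph meets $R_2$ in a nonzero ideal, so it equals $R$. ∎

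**Proposition 2.4.** *An algebra with finite covering number has an elementary quotient with the same covering number. An elementary algebra is finite, and $k$ acts on it through a finite field.*

*Proof.* By Neumann's theorem [N], all members of an irredundant finite cover of a group by subgroups have finite index. Apply Lemma 2.1 to the intersection of a cover of least size. This gives a finite quotient with the same covering number, and a smallest such quotient is elementary. In particular, elementary algebras are finite.

Let $R$ be elementary. Replace $k$ by its image in the additive endomorphism ring of $R$, which is finite. A nontrivial idempotent of $k$ would split $R$ and all its subalgebras as products, contrary to Lemma 2.3(1). So $k$ is local, with maximal ideal $\mathfrak m$. By Nakayama's lemma, $\mathfrak mR$ lies in every maximal subalgebra. Hence $\mathfrak mR=0$ by Lemma 2.2(1). ∎

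## 3. The algebras in the table

In Sections 3 and 4, algebras are finite $F$-algebras with identity, subalgebras contain $1$, and "elementary" means $\sigma_u$-elementary. An algebra generated by one element has no cover.

### 3.1 Estimates

**Lemma 3.1.** *Let $n\ge2$ and $m=n-n/a$.*

1. *We have $\mu(n,q)\le q^{nm}\le q^{n(n-1)}\le|\mathrm{PGL}_n(q)|$.*
2. *If $1\le d<m$, then $\alpha(n,d,q)<2q^{nd}$. Moreover, $\alpha(n,d,q)<\mu(n,q)$ unless $(n,q)=(3,2)$, when both equal 15.*

*Proof.* We use $\prod_{i\ge1}(1-q^{-i})>1/4$, which gives $\binom nj_q<4q^{j(n-j)}$.

(1) We have $\mu(2,q)=q(q+1)/2+1\le q^2$. Let $n\ge3$. The product defining μ has $m$ factors, so the first term of μ is at most $q^{nm}/2$. The second is less than $2nq^{n^2/4}$. It therefore suffices that $4n\le 2^{nm-n^2/4}$. The exponent is $15/4$ for $n=3$ and at least $n$ for $n\ge4$, so this holds. Finally,
$$|\mathrm{PGL}_n(q)|=q^{n(n-1)/2}\prod_{i=2}^n(q^i-1)\ge q^{n(n-1)}.$$

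(2) Here $n\ge3$. The first inequality is clear for $d=1$. For $d\ge2$, both $\binom nd_q$ and $\omega(d)$ are less than $q^{nd}/4$.

Thus $\alpha<2q^{n(m-1)}$, while $\mu>q^{nm}/(4a)$. This gives $\alpha<\mu$ whenever $q^n\ge8a$, leaving only $(n,q)=(5,2)$ and $(3,2)$. In the first case $\alpha\le2^{15}+156<64512<\mu$. In the second, $d=1$ and $\alpha=\mu=15$. ∎

### 3.2 Lines (a), (b) and (f)

**(a)** An element generates $K^m$ exactly when its coordinates have distinct minimal polynomials of degree $e$. Hence every proper quotient of $K^{N+1}$ is generated by one element. It also follows that $K^{N+1}$ is covered by the maximal subalgebras defined by one condition of either form:

- $x_i\in K_0$, where $K_0\supseteq F$ is a maximal subfield of $K$;
- $x_j=\theta(x_i)$, where $i<j$ and $\theta\in\operatorname{Gal}(K/F)$.

There are $\gamma(K)$ of these. Each is isomorphic to $K_0\times K^N$ or $K^N$, so it is generated by one element and must occur in every cover.

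**(b)** The algebra is covered by the $q+1$ subalgebras $K+Kv$ with $0\ne v\in Kx+Ky$. Every proper quotient is a quotient of $K[x]/(x^2)$. The latter is generated by $\xi+x$, where $K=F[\xi]$, because $(\xi+x)^q=\xi$. So the algebra is elementary, and Lemma 2.2(3) gives $\sigma_u=q+1$.

**(f)** The algebra is simple. By [LM, Theorem 1.3], every cover of $M_n(K)$ by proper subrings has at least $\mu(n,q)$ members. We recall why this number is attained by unital $K$-subalgebras.

For a prime $\ell\mid n$, the Skolem–Noether theorem shows that the field extensions of $K$ of degree $\ell$ inside $M_n(K)$ form one conjugacy class, of size $P_\ell/\ell$, where
$$P_\ell=\frac{|\mathrm{GL}_n(q)|}{|\mathrm{GL}_{n/\ell}(q^\ell)|}=\prod_{\substack{1\le j<n\\ \ell\nmid j}}(q^n-q^j)\ge q^{n(n-1)/2}. \tag{2}$$
If the characteristic polynomial of $h$ has an irreducible factor of degree $j$ with $a\nmid j$, then $h$ has invariant subspaces of dimensions $j$ and $n-j$. Otherwise $K[h]$ contains a field extension of $K$ of degree $a$. So the centralizers of these fields, together with the stabilizers of subspaces of dimension $j\le n/2$ with $a\nmid j$, form a cover of size $\mu(n,q)$.

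### 3.3 Lines (c), (d) and (e)

Write $D(K,\theta)$ or $A(n,K,L)$ as $S\oplus V$, where $S$ is the block diagonal part and $V$ is the upper right block. Then $V$ is the unique minimal ideal. By the Wedderburn–Malcev theorem, its complements are
$$S_v=\{s+sv-vs:s\in S\}\qquad(v\in V).$$
In $A(n,K,L)$ they are distinct, since $S_v$ contains $(1,0)+v$.

Call $s\in S$ *singular* if $v\mapsto sv-vs$ is not bijective on $V$. The complements cover $s+V$ exactly when $s$ is not singular. For $A(n,K,L)$, the element $(h,\beta)\in M_n(K)\times L$ is singular exactly when β is an eigenvalue of $h$.

**(c), (d)** The singular elements form a proper subalgebra of $S$: the fixed field of θ in (c), and $\{(\beta,\beta):\beta\in K\cap L\}$ in (d). Hence $\sigma_u\le|V|+1$.

The quotient $S$ is generated by one element, unless $S=K\times K$ and $N=1$. The equality $N=1$ holds only for $r=e=2$. Outside that case the algebra is elementary, and $\sigma_u=|V|+1$ by Lemma 2.2(3). In that case $\sigma_u\le\gamma(K)=4=|V|$, so the same lemma shows that it is not elementary.

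**(e)** The following short weighting argument is modelled on [SW2]. Let $A=A(n,K,L)$ with $d<n-n/a$, allowing $(n,q)=(3,2)$ for now. Let $L_1,\dots,L_{\omega(d)}$ be the maximal subfields of $L$ containing $K\cap L$.

Suppose $(h,\beta)$ is singular. Either β lies in some $L_i$, or β has degree $d$ over $K$ and $h$ stabilizes a $d$-dimensional subspace of $K^n$. Therefore
$$\sigma_u(A)\le\alpha(n,d,q). \tag{3}$$
By Lemma 2.3, $\sigma_u(A/V)=\mu(n,q)$. So Lemma 3.1(2) shows that $A$ is elementary if $(n,q)\ne(3,2)$.

We now prove that equality holds in (3) whenever $A$ is elementary. This also shows that $A$ is not elementary for $(n,q)=(3,2)$, where $\alpha=\mu$.

By Lemmas 2.2 and 2.3, a minimal cover consists of all $q^{nd}$ complements and the preimages of maximal subalgebras
$$M\times L\quad(M\in\mathcal M),\qquad M_n(K)\times L'\quad(L'\in\mathcal L).$$
These cover the singular elements of $S$. We must show that $|\mathcal M|+|\mathcal L|\ge\binom nd_q+\omega(d)$.

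Let $\beta\in L^\times$ have minimal polynomial $g$ over $K$, of degree $j$. Since $j\le d<n-n/a$, we have $n-j\ge2$ and $j\ne n-j$. Choose a monic irreducible $f$ of degree $n-j$ such that the determinant of a matrix with characteristic polynomial $fg$ generates $K^\times$. This is possible: in an extension of degree $t\ge2$, each nonzero norm is taken $1+q+\dots+q^{t-1}$ times, while at most $q+\dots+q^{t-1}$ elements fail to generate the extension.

The matrices with characteristic polynomial $fg$ form a conjugacy class $X_\beta$. For a maximal subalgebra $M$ of $M_n(K)$, put
$$w_\beta(M)=\binom nj_q\frac{|M\cap X_\beta|}{|X_\beta|}.$$
If β lies in no member of $\mathcal L$, then $\mathcal M$ covers $X_\beta$, so
$$\sum_{M\in\mathcal M}w_\beta(M)\ge\binom nj_q. \tag{4}$$

By double counting, $|M\cap X_\beta|/|X_\beta|$ is the proportion of conjugates of $M$ containing a fixed $h\in X_\beta$. Every subring containing $F1$ is a subalgebra, so $M$ is a maximal subring. By [PW, Theorem 3.3], it has one of three types.

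- *A conjugate of $M_n(K_0)$, for a maximal subfield $K_0$ of $K$.* The determinant condition gives $w_\beta(M)=0$.
- *A subspace stabilizer.* The matrix $h$ has exactly two nonzero proper invariant subspaces. So $w_\beta(M)=1$ if the subspace has dimension $j$ or $n-j$, and $w_\beta(M)=0$ otherwise.
- *The centralizer of a field extension of $K$ of prime degree $\ell\mid n$.* The centralizer of $h$ is $\mathbb F_{q^j}\times\mathbb F_{q^{n-j}}$. It contains $\ell$ such fields if $\ell\mid j$, and none otherwise. If $\ell\mid j$, then $n\ge3\ell\ge6$, and (2) gives
$$w_\beta(M)=\binom nj_q\frac{\ell^2}{P_\ell}\le\frac49n^2q^{-n(n-2)/4}\le\frac49n^22^{-n}<\frac12.$$

Let $\beta_0$ generate $L^\times$. Then (4) gives $|\mathcal M|\ge\binom nd_q$. We are done if $\mathcal L$ contains every $L_i$.

Otherwise, let $\beta_1$ generate $L_i^\times$ for some $L_i\notin\mathcal L$. It lies in no member of $\mathcal L$, and its degree over $K$ is $j=d/\ell'$ for a prime $\ell'$. If $j=n-d$, then $n=j(\ell'+1)$. This gives $a\le\ell'+1$ and $d\ge n-n/a$, a contradiction.

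Thus $\{j,n-j\}$ and $\{d,n-d\}$ are disjoint, and $w_{\beta_0}(M)+w_{\beta_1}(M)\le1$ for all $M$. By (4),
$$|\mathcal M|\ge\binom nd_q+\binom nj_q>\binom nd_q+\omega(d).$$
This finishes (e).

### 3.4 Line (g): the octonions

Let $O=\mathbb O(K)$. It is simple, so we only need its covering number. Write $Q$ for its multiplicative norm and $\langle\ ,\ \rangle$ for the nondegenerate polar form. Put $t(x)=\langle x,1\rangle$ and $\bar x=t(x)-x$. Conjugation reverses products, and the following identities hold [SV, Chapter 1]:
$$x^2-t(x)x+Q(x)=0,\qquad \langle xy,z\rangle=\langle y,\bar xz\rangle,$$
$$(zx)\bar x=Q(x)z,\qquad \bar x(yz)+\bar y(xz)=\langle x,y\rangle z.$$
All dimensions in this subsection are over $K$.

**Upper bound.** A *null plane* is a two-dimensional subspace $U$ with $UU=0$. These are the lines of the split Cayley hexagon. The six-dimensional subalgebras used below are classical (see [KS]), but we verify what we need.

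Let $u\ne0$ satisfy $u^2=0$, or equivalently $t(u)=Q(u)=0$. Put
$$\Delta(u)=\{w:t(w)=0,\ uw=0\}.$$
The norm vanishes on both the image and the kernel of $\lambda_u$, so both have dimension 4. The kernel contains $uO$, on which $t(uy)=-\langle y,u\rangle$ is not identically zero. Hence $\dim\Delta(u)=3$.

Each $w\in\Delta(u)$ satisfies $w^2=0$ and $wu=\overline{uw}=0$. So the null planes containing $u$ are exactly the $q+1$ planes between $Ku$ and $\Delta(u)$.

*If $U$ is a null plane, then $U^\perp$ is a subalgebra.* It contains $1$. Fix $0\ne u\in U$, and consider the bilinear form
$$b(x,y)=\langle xy,u\rangle=\langle y,\bar xu\rangle\qquad(x,y\in u^\perp).$$
The quadratic identity shows that $b$ is alternating. For $x\in u^\perp$, we have
$$t(\bar xu)=\langle u,x\rangle=0,\qquad \bar u(\bar xu)=\langle u,\bar x\rangle u-x(u^2)=0.$$
Thus $\bar xu\in\Delta(u)$, and $\Delta(u)^\perp$ lies in the radical of $b$. Since $\Delta(u)^\perp$ has codimension one in $U^\perp$, the form $b$ vanishes on $U^\perp$. This holds for every $u\in U$, so $U^\perp U^\perp\subseteq U^\perp$.

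Fix a null plane $U_0$. Exactly $1+(q+1)q$ null planes meet it nontrivially. Given $x\in O$, choose $0\ne u\in U_0\cap x^\perp$. Then choose a plane $U$ with $u\in U\subseteq\Delta(u)\cap x^\perp$. This is one of those null planes, and $x\in U^\perp$. Hence $\sigma_u(O)\le q^2+q+1$.

**Lower bound.** Let $f(T)=T^2-t_0T+Q_0$ be the minimal polynomial over $K$ of a generator of $\mathbb F_{q^2}^\times$. Put
$$X=\{x\in O:t(x)=t_0,\ Q(x)=Q_0\}.$$
In Zorn's coordinates $(s,s',u,v)\in K\times K\times K^3\times K^3$, we have $t=s+s'$ and $Q=ss'-u\cdot v$. So $X$ is defined by $s'=t_0-s$ and $u\cdot v=-f(s)\ne0$. Therefore $|X|=q^3(q^3-1)$.

Let $B$ be a proper subalgebra containing some $x_0\in X$. The powers of $x_0$ are all the nonzero elements of the field $E=K[x_0]$. Thus $B\supseteq E$, and $B$ is a $K$-algebra closed under conjugation.

The identities above show that $W=B\cap B^\perp$ is an ideal of $B$. By Artin's theorem it is an $E$-vector space, so its dimension is even. It is totally isotropic in the nondegenerate six-dimensional space $E^\perp$. Hence $\dim W\le2$.

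For $z\in W$ and $y\in E$, we have $t(y)Q(z)=\langle yz,z\rangle=0$, so $Q(z)=0$. Therefore $B/W$ is a composition algebra containing $E$, of dimension less than 8. By the classification of composition algebras [SV, Chapter 1], it is $E$ or $M_2(K)$. These have, respectively, $2$ and $q^2-q$ elements of trace $t_0$ and norm $Q_0$. Thus
$$|B\cap X|\le q^2(q^2-q).$$
Covering $X$ therefore requires at least $q^3(q^3-1)/(q^3(q-1))=q^2+q+1$ proper subalgebras. This finishes (g).

## 4. Completeness of the table

Let $R$ be elementary, with minimal cover $\mathcal C$ and largest nilpotent ideal $J$.

### Step 1. Splitting the radical

*We have $J^2=0$ and $R=S\oplus J$ for a subalgebra $S$. Every ideal in $J$ is a direct summand of $J$ with an ideal as its complementary summand.*

The space $J^2$ is an ideal, by the identity $(xy)z=x(yz)-(xz)y+x(zy)$ and its mirror image. Suppose a maximal subalgebra $M$ satisfies $M+J^2=R$. Then $J=(M\cap J)+J^2$. Repeated substitution gives $J=(M\cap J)+J^m$ for every $m$, where $J^m$ is spanned by all products of $m$ elements of $J$. So $J\subseteq M$, a contradiction. Lemma 2.2(1) now gives $J^2=0$.

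For the splitting we use Gaschütz's argument from group theory. Let $I\subseteq J$ be an ideal, and choose a subalgebra $T$ minimal subject to $T+I=R$. Then $I_0=T\cap I$ is an ideal of $R$. If $I_0\ne0$, some maximal subalgebra $M$ satisfies $M+I_0=R$. It follows that $(T\cap M)+I=R$, contradicting minimality.

Hence $R=T\oplus I$ and $J=I\oplus(T\cap J)$, and $T\cap J$ is an ideal. Taking $I=J$ gives $S$.

### Step 2. Simple direct factors

*If $R=R'\times T$, with $R'\neq0$ and $T$ simple, then $T$ is a field and $R$ maps onto $T^{N(T)+1}$.*

By Lemma 2.3 there is a surjection $R'\to T$. By Lemma 2.2(2), the graphs of all such surjections lie in $\mathcal C$. Therefore
$$|\operatorname{Aut}_F T|\le\sigma_u(R)<\sigma_u(T).$$
Lemma 3.1(1) excludes $T=M_n(K)$ with $n\ge2$. The faithful action of $\mathrm{SL}_3(K)$ by automorphisms on Zorn's vector matrices excludes $T=\mathbb O(K)$. So $T$ is a field $K$.

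Choose a coset $\{x\}\times K$ as in Lemma 2.2(1). For each of the $eN$ elements ξ with $F[\xi]=K$, the member of $\mathcal C$ covering $(x,\xi)$ contains neither factor, so it is a graph. Thus there are at least $eN$ surjections $R'\to K$. At most $e$ have the same kernel. By the Chinese remainder theorem, $R'$ maps onto $K^N$.

### Step 3. The case $J=0$

If $R$ is simple, it is in (f) or (g). Otherwise Step 2 and Lemma 2.3 give $R=K^m$ with $m\ge N+1$. All $e\binom m2$ subalgebras defined by an equation $x_j=\theta(x_i)$ belong to $\mathcal C$. Hence
$$e\binom m2\le\sigma_u(R)\le\gamma(K)<e\binom{N+2}2.$$
So $m=N+1$, which is (a).

### Step 4. Minimal ideals in $J$

Now suppose $J\ne0$. Write $S=\prod S_l$ with each $S_l$ simple, and let $\varepsilon_l$ be the identity of $S_l$. Let $V\subseteq J$ be a minimal ideal, and write $J=V\oplus W$ with $W$ an ideal. Lemma 2.2(3) gives
$$|V|<\sigma_u(R)\le\sigma_u(S_l)\quad\text{for all }l. \tag{5}$$
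In particular:

$(*)$ *A quotient of $R$ with $\sigma_u\le|V|+1$ is $R$ itself.*

The Peirce components of $V$ are ideals, so $V=\varepsilon_iV\varepsilon_j$ for some $i,j$. Factoring out the ideal $W+\sum_{l\ne i,j}S_l$ gives a quotient
$$R_V\cong(S_i+S_j)\oplus V.$$

**Case 1: $i=j$ and $S_i$ is not a field.** We show that $|V|\ge\sigma_u(S_i)$, contradicting (5).

If $S_i=M_2(K)$, Artin's theorem makes $V$ a vector space over a subfield of $S_i$ of order $q^2$. Hence $|V|\ge q^2\ge\mu(2,q)$.

If $S_i=\mathbb O(K)$, fix $0\neq v\in V$. An element $x\in S_i$ of nonzero norm has a power equal to $\varepsilon_i$, so $xv\ne0$ by Artin's theorem. The norm therefore vanishes on the additive kernel of $x\mapsto xv$. This kernel spans a totally isotropic $K$-subspace, so it has at most $q^4$ elements. Hence $|V|\ge q^4>q^2+q+1$.

If $S_i=M_n(K)$ with $n\ge3$, take matrix units $E_{st}$ and decompose $V=\bigoplus V_{st}$ using the idempotents $E_{ss}$. Let $v\in V_{st}$ and $l\notin\{s,t\}$. The Peirce relations give $E_{ll}v=E_{sl}v=0$, so $(E_{ls},E_{sl},v)=0$. Interchanging the first two arguments gives
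$$E_{sl}(E_{ls}v)=v.$$
Thus $V_{st}\ne0$ implies $V_{lt}\ne0$, and symmetrically $V_{sl}\ne0$. As $n\ge3$, these moves reach every off-diagonal pair of indices. Each $V_{st}$ is a vector space over $KE_{ss}$, by Artin's theorem. So $|V|\ge q^{n(n-1)}\ge\mu(n,q)$.

**Case 2: $i=j$ and $S_i=K$ is a field.** By Artin's theorem, $V$ is an associative $K$-bimodule. It is therefore a simple module over
$$K\otimes_FK\cong\prod_{\theta\in\operatorname{Gal}(K/F)}K.$$
Hence $R_V\cong D(K,\theta)$ for some θ. If $\theta\ne1$, then $(*)$ puts $R$ in (c).

Suppose $\theta=1$. By Lemma 2.2(3), $V$ has a complement other than $S\oplus W$. This complement is the graph of a nonzero derivation $\delta:S\oplus W\to V$.

For $s\in S_l$ with $l\ne i$, we have $\delta(s)=\delta(s\varepsilon_l)=0$. For $s\in K$, we have
$$\delta(s)=\delta(s^q)=qs^{q-1}\delta(s)=0.$$
So $\delta|_W$ is nonzero and commutes with left and right multiplication by $S$. It is therefore onto $V$. Factoring out $\ker(\delta|_W)+\sum_{l\ne i}S_l$ gives the quotient $K\oplus V\oplus V\cong K[x,y]/(x,y)^2$. By $(*)$, $R$ is in (b).

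**Case 3: $i\ne j$.** Here $VS_i=S_jV=0$. For $x,y\in S_i$, $z\in S_j$ and $v\in V$, it follows that
$$(x,y,v)=-(x,v,y)=0,\qquad (x,v,z)=-(x,z,v)=0.$$
Similarly $(V,S_j,S_j)=0$. So the simple algebras $S_i$ and $S_j^{\rm op}$ embed in $\operatorname{End}_F(V)$ with commuting images. In particular they are associative, say $S_i=M_n(K)$ and $S_j=M_m(L)$.

Now $V$ is a simple module over $M_{nm}(K\otimes_FL)$. The projections of $K\otimes_FL$ onto its field factors have the form $x\otimes z\mapsto x\phi(z)\in KL$, with $\phi\in\operatorname{Gal}(L/F)$. Hence $|V|=|KL|^{nm}$.

If $n,m\ge2$, Lemma 3.1(1), applied to the factor of smaller matrix size, contradicts (5). So, up to taking opposites, $m=1$. Identifying $S_j$ with $L$ by means of φ gives $R_V\cong A(n,K,L)$.

If $n=1$, then $\sigma_u(R_V)\le|V|+1$ by Section 3.3. Thus $R=R_V$ by $(*)$, and $R$ is in (d).

### Step 5. The remaining case

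We may now assume that, for every minimal ideal $V\subseteq J$, the algebra $R_V$ or its opposite has the form $A(n,K,L)$ with $n\ge2$.

Choose $V$ of least order. Replacing $R$ by its opposite if necessary, assume $R_V=A(n,K,L)$. Then $|V|=q^{nd}$. By (5) and Lemma 3.1(1), we have $d<n-n/a$, and so $n\ge3$. By (3) and Lemma 3.1(2),
$$\sigma_u(R)\le\sigma_u(R_V)<2|V|. \tag{6}$$

Suppose $J\ne V$. Write $J=V\oplus V'\oplus W'$ as a sum of ideals, with $V'$ minimal. Lifting complements from $R_V$ gives $|V|$ complements to $V$ containing $V'$. Likewise there are $|V'|$ complements to $V'$ containing $V$. These subalgebras are distinct and all belong to $\mathcal C$. Since $|V'|\ge|V|$, this contradicts (6).

Hence $J=V$ and $R=R_V\times T$, where $T=\prod_{l\ne i,j}S_l$. Suppose $T\ne0$. By Step 2 it is a product of fields. By Lemma 2.3 it has a nonzero quotient in common with $R_V$, so one of its factors is $L$. Step 2 then gives $\sigma_u(R)\le\gamma(L)$.

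But $[L:F]\,N(L)\le|L|$ and $\omega([L:F])\le[L:F]/2$, so
$$\gamma(L)\le(|L|+1)|L|\le|L|^3\le|V|.$$
This contradicts (5). Thus $R=A(n,K,L)$. Section 3.3 excludes $(n,q)=(3,2)$, so $R$ is in (e).

Together with Proposition 2.4 and Section 3, this proves Theorem A. ∎

## 5. Proof of Theorem B

As in [LM, SW3], we adjoin an identity. For an $F$-algebra $R$, let $R^\sharp=F1\oplus R$, which is again alternative. Its unital subalgebras are exactly the $F1\oplus B$, with $B$ a subalgebra of $R$. Hence
$$\sigma(R)=\sigma_u(R^\sharp). \tag{7}$$
Since $(R/I)^\sharp=R^\sharp/I$, the algebra $R$ is σ-elementary whenever $R^\sharp$ is $\sigma_u$-elementary.

Up to opposites, the algebras in the table that map onto $F$ are
$$F^{r+1},\qquad F[x,y]/(x,y)^2,\qquad A(n,K,F)\quad\text{with } n\ne2,\ (n,q)\ne(3,2).$$
The kernels of these maps are the algebras in parts 2–4 of Theorem B and their opposites. They are therefore σ-elementary, with the stated covering numbers.

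Now let $R$ be any σ-elementary algebra. By Proposition 2.4 it is a finite $F$-algebra for some $F$. Moreover, $R^\sharp$ has a $\sigma_u$-elementary quotient $E$ with $\sigma_u(E)=\sigma(R)$. Let $\bar R$ be the image of $R$ in $E$. There are two cases.

- If $1\notin\bar R$, then $E=\bar R^\sharp$. By (7), $\sigma(\bar R)=\sigma(R)$, so $R\cong\bar R$. Thus $R$ is one of the kernels just listed.
- If $1\in\bar R$, then $\bar R=E$, and $\sigma(E)\le\sigma_u(E)=\sigma(R)$. Hence $R\cong E$ and $\sigma(R)=\sigma_u(R)$.

The only algebras in the table mapping onto $F^r$ are $F^{r+1}$ and, for $r=2$, $A(1,F,F)$. Both have $\sigma_u=\binom{r+1}2=\sigma(F^r)$. Since $F^r$ is a proper quotient of each, neither can occur as $R$ in the second case.

Conversely, let $E$ be any other algebra in the table. It has a σ-elementary quotient $E'$ with $\sigma(E')=\sigma(E)$. This quotient has an identity and is not $F^r$. The algebras in parts 3 and 4 have no identity, so $E'$ falls under the second case. Therefore
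$$\sigma_u(E')=\sigma(E')=\sigma(E)\le\sigma_u(E).$$
As $E$ is $\sigma_u$-elementary, this forces $E'=E$. Thus $E$ is σ-elementary and $\sigma(E)=\sigma_u(E)$.

The final assertion of Theorem B follows from Proposition 2.4. ∎

## 6. Proofs of the corollaries

Take $k=\mathbb Z$, so that $F=\mathbb F_p$ for a prime $p$.

**Corollary C.** For $n\ge3$, the values α and μ are at least 15. For $e=2$, we have $\gamma(K)=(N+1)^2$. For $e\ge3$, we have $\gamma(\mathbb F_8)=12$; in all other cases $N\ge3$ and $\gamma(K)\ge22$. The remaining values are
$$q+1,\qquad \frac{p(p+1)}2,\qquad \frac{q(q+1)}2+1,\qquad q^2+q+1. \tag{8}$$
Solving for 4 and 13 in Theorem B gives the stated lists. ∎

**Corollary D.** Quotients of associative rings are associative. So their covering numbers are exactly the values in Theorem B that come from families other than (g).

We first discard three sets of values, each with $O(x^{1/3})$ members up to $x$.

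- *The values α and μ with $n\ge3$.* We have $\alpha(n,d,q)>q^{nd}$ and $\mu(n,q)>q^n$. The number of triples with $n\ge3$ and $q^{nd}\le x$ is $O(x^{1/3}+x^{1/4}\log^2x)$.
- *The values $\gamma(K)$ with $e\ge2$.* The number $eN$ of field generators is $\gg q$, so $\gamma(K)\gg q^2/\log q$. As $q$ is a proper prime power, there are $O((x\log x)^{1/4})$ possibilities.
- *The values in (8) with $q$ not prime, other than $p^2+1$.* The bound follows by counting proper prime powers.

After subtracting 1, the remaining values form five sequences indexed by primes:
$$p,\qquad p^2,\qquad p\cdot\frac{p+1}2,\qquad p(p+1),\qquad \frac{p-1}2(p+2).$$
The fourth comes from the octonions, and the others come from associative rings. We check that the sequences are pairwise disjoint when restricted to primes $p\ge5$.

Only the first contains primes. The middle three have the form $pc$ with $p/2<c\le p+1$ and largest prime factor $p$, so they are pairwise disjoint. Finally, suppose
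$$\frac{p-1}2(p+2)=p'c,\qquad p'/2<c\le p'+1,$$
with $p,p'\ge5$ prime.

- If $p'$ divides $(p-1)/2$, then $c\ge p+2>p'+1$.
- If $p'=p+2$, then $c<p'/2$.
- If $p'$ properly divides the odd number $p+2$, then $c\ge3(p-1)/2>p'+1$.

Each case is impossible.

The five sequences contribute, up to $O(1)$, respectively $\pi(x)$, $\pi(\sqrt x)$, $\pi(\sqrt{2x})$, $\pi(\sqrt x)$ and $\pi(\sqrt{2x})$ values. Adding these gives both formulas. ∎
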